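\documentclass[12pt,a4paper]{article}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\tw}{\tilde{\omega}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Piecewise affine approximation of planar homeomorphisms with the optimal H\"older exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}

We prove that every planar homeomorphism is a uniform limit of piecewise affine homeomorphisms which have, up to a constant factor, the same modulus of continuity, and whose inverses have the same modulus of continuity as its inverse. In particular, a homeomorphism of a polygon that is H\"older continuous of exponent $\alpha\in(0,1]$ can be approximated in the H\"older norm of every exponent $\beta<\alpha$. This range is optimal, and no assumption on the inverse is needed. If the inverse is H\"older continuous too, it is approximated at the same time, again in the optimal range. For $\alpha<1$ we also characterize the maps that can be approximated with $\beta=\alpha$. This settles a problem of Bellido and Mora-Corral. The main tool is a piecewise affine Schoenflies theorem that preserves both moduli of continuity.

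\section{Introduction}

We study how well a planar homeomorphism can be approximated by piecewise affine ones when the error is measured in a H\"older norm. Questions of this kind come from nonlinear elasticity (see Ball \cite{Ball}). Deformations must be one-to-one, and so must their finite element approximations, but nodal interpolation destroys injectivity. Since elastic energies penalize compression as well as stretching, one also wants to control the inverse of the approximating map.

Approximation in the supremum norm is classical \cite{Moise}. Bellido and Mora-Corral \cite{BMC} proved that a homeomorphism $h\in C^{\alpha}$ of a polygon with $h^{-1}\in C^{\ta}$ can be approximated in $C^\beta$ for
\[
 \beta<\frac{\alpha^4\ta^3}{3+6\alpha\ta-6\alpha^2\ta^2-\alpha^3\ta^3-\alpha^4\ta^3}.
\]
For $\alpha=\ta=1/2$ this reads $\beta<1/525$. They posed the problem of finding the set $B(\alpha,\ta)$ of all admissible exponents $\beta$, and left open whether $1\in B(1,1)$.

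Later work on approximation has concentrated on maps with weak derivatives, which a H\"older homeomorphism need not have. Planar $W^{1,p}$ homeomorphisms were treated by Iwaniec, Kovalev and Onninen \cite{IKO} for $1<p<\infty$ and by Hencl and Pratelli \cite{HP} for $p=1$. The three-dimensional case has recently been announced in \cite{OA}. Simultaneous approximation of the inverse was obtained by Pratelli \cite{Pratelli} in $W^{1,1}$, and by Daneri and Pratelli \cite{DP} for $L$-bi-Lipschitz maps, with $CL^4$-bi-Lipschitz approximations. Closest to our methods are two extension theorems. Kovalev \cite{Kovalev} extended embeddings of the circle to the disc with linear bounds on the Lipschitz constants of the map and of its inverse. Hencl and Koski \cite{HK} extended $\alpha$-H\"older embeddings of the circle to $\alpha$-H\"older embeddings of the disc; their theorem gives no bound on the inverse. Neither extension is piecewise affine.

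Our result for H\"older maps is the following.

\begin{theorem}\label{th:holder}
Let $\Om\subset\R^2$ be a closed polygon, let $0<\alpha\le1$, and let $h\in C^\alpha(\Om,\R^2)$ be a homeomorphism. There exist piecewise affine homeomorphisms $f_k:\Om\to\R^2$ such that
\[
 |f_k|_\alpha\le C|h|_\alpha\qquad\text{and}\qquad \|f_k-h\|_\beta\to0\quad\text{for all }\ 0<\beta<\alpha .
\]
If moreover $h^{-1}\in C^{\ta}(h(\Om),\R^2)$ for some $0<\ta\le1$, then the same maps satisfy
\[
 |f_k^{-1}|_{\ta}\le C|h^{-1}|_{\ta}\qquad\text{and}\qquad \|f_k^{-1}-h^{-1}\|_{\tilde\beta}\to0\quad\text{for all }\ 0<\tilde\beta<\ta ,
\]
the last norm being taken on $f_k(\Om)\cap h(\Om)$. The constant $C$ depends only on $\Om$.
\end{theorem}

We shall see that $B(\alpha,\ta)=(0,\alpha)$ for all $\alpha,\ta\in(0,1]$, so the range of $\beta$ cannot be enlarged.

Theorem \ref{th:holder} follows from a statement that assumes no regularity at all. For a map $u$ on a subset of $\R^2$ and $t>0$, put
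\[
 \omega_u(t):=\sup_{x\ne y}|u(x)-u(y)|\min\Big\{1,\frac{t}{|x-y|}\Big\}\in[0,\infty].
\]
This is the modulus of continuity of $u$, regularized so that $\omega_u(t)/t$ is non-increasing.

\begin{theorem}\label{th:main}
Let $\Om\subset\R^2$ be a closed polygon or an open set. Let $h:\Om\to\R^2$ be a homeomorphism and let $\e:\Om\to(0,\infty)$ be continuous. Then there exists a piecewise affine homeomorphism $f:\Om\to\R^2$ such that
\[
 |f-h|\le\e,\qquad \omega_f\le C\,\omega_h,\qquad \omega_{f^{-1}}\le C\,\omega_{h^{-1}} .
\]
If $\Om$ is open, then $C$ is an absolute constant and $f(\Om)=h(\Om)$. If $\Om$ is a closed polygon, then $C$ depends only on $\Om$, and $f=h$ on $\p\Om$ whenever $h|_{\p\Om}$ is piecewise affine.
\end{theorem}

For an $L$-bi-Lipschitz map, Theorem \ref{th:main} gives $CL$-bi-Lipschitz piecewise affine approximations. Unlike \cite{DP}, it does not assert strong convergence of the gradients.

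The paper is organized as follows. Section \ref{se:notation} fixes the notation, and Section \ref{se:plan} explains the proof and the origin of its ingredients. Section \ref{se:skeleton} approximates $h$ on the skeleton of a triangulation, and Section \ref{se:extension} contains the extension theorem. The two are combined in Section \ref{se:construction} to prove Theorem \ref{th:main}. In Section \ref{se:holder} we deduce Theorem \ref{th:holder} and discuss the endpoint $\beta=\alpha$.

\section{Notations and definitions}\label{se:notation}

A \emph{homeomorphism} is always a homeomorphism onto its image. A \emph{closed polygon} is a finite union of closed triangles. A \emph{triangulation} of $\Om$ is a family of closed triangles with union $\Om$, locally finite in $\Om$, any two of which are disjoint or meet in a common edge or vertex. It is finite when $\Om$ is a closed polygon. Its \emph{skeleton} is the union of its edges. Given $\theta\in(0,\pi/3]$, we call it \emph{$\theta$-regular} if any two edges with a common vertex form an angle of at least $\theta$.

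A map on $\Om$ is \emph{piecewise affine} if it is affine on each triangle of some triangulation. On a segment, we require it to be affine on each of finitely many closed subsegments covering it. For a segment $e$, the set $\mathring e$ is $e$ without its endpoints. We write $|\cdot|_\alpha$ and $\|\cdot\|_\alpha$ for the H\"older seminorm and norm, and identify $\R^2$ with $\mathbb C$.

A \emph{modulus} is a non-decreasing function $\omega:(0,\infty)\to[0,\infty]$ such that $\omega(t)/t$ is non-increasing; we set $\omega(0):=0$. We shall constantly use that
\[
 \omega(\lambda t)\le\lambda\,\omega(t)\quad(\lambda\ge1),\qquad \lambda\,\omega(t)\le\omega(\lambda t)\quad(0<\lambda\le1).
\]
A map $u$ \emph{has modulus} $\omega$ if $|u(x)-u(y)|\le\omega(|x-y|)$ for all $x,y$. The function $\omega_u$ is the least such modulus. By the second inequality above, an affine map on a segment has modulus $\omega$ as soon as the two endpoints satisfy the required inequality. For injective maps $u,u'$ we write
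\[
 u\preceq_C u'\qquad\text{if}\qquad \omega_u\le C\omega_{u'}\quad\text{and}\quad\omega_{u^{-1}}\le C\omega_{u'^{-1}} .
\]

The next lemma is how local estimates will be made global.

\begin{lemma}\label{le:glue}
Let $X=X_0\cup\bigcup_jZ_j\subset\R^2$, where each $Z_j\cap X_0$ is compact and non-empty. Suppose that, for some $\kappa\ge1$ and all $j$,
\begin{equation}\label{eq:glue}
 \dist(x,Z_j\cap X_0)\le\kappa|x-y|,\qquad x\in Z_j,\quad y\in X\setminus Z_j .
\end{equation}
If $u:X\to\R^2$ has modulus $\omega$ on $X_0$ and on each $Z_j$, then it has modulus $(4\kappa+1)\omega$ on $X$. Condition \eqref{eq:glue} holds with $\kappa=1$ if $Z_j$ is compact and its boundary in $\R^2$ lies in $X_0$.
\end{lemma}
\begin{proof}
Suppose that no $Z_j$ contains both $x$ and $y$, and put $t:=|x-y|$. If $x\in X_0$, let $x':=x$. Otherwise $x$ lies in some $Z_j$, and we choose $x'\in Z_j\cap X_0$ with $|x-x'|\le\kappa t$. Choose $y'$ likewise. Then
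\[
 |u(x)-u(y)|\le 2\omega(\kappa t)+\omega((2\kappa+1)t)\le(4\kappa+1)\omega(t).
\]
For the last assertion, note that the segment $[x,y]$ meets the boundary of $Z_j$.
\end{proof}

\section{Plan of the proof}\label{se:plan}

As in \cite{Moise,BMC}, we first treat the skeleton of a fine triangulation and then fill in the triangles. In \cite{BMC} the H\"older norm is recovered at the end from the size and shape of the triangles, which costs powers of $\e$. Here the shape of the final triangles plays no role. Instead, each step preserves both moduli of continuity, at all scales, up to a constant factor.

\begin{description}
\item[\it Step 1: The skeleton.] Near each vertex we replace the images of the edges by radii of a small disc. We replace the remaining arcs by equilateral polygons defined through last exit times. Constructions of both kinds are used in \cite{DP} for bi-Lipschitz maps. We show that they respect arbitrary moduli.

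\item[\it Step 2: The triangles.] We use Kovalev's extension \cite{Kovalev0,Kovalev}, which composes a Riemann map with the inverse of a Beurling--Ahlfors extension \cite{BA}. The normalization by three boundary points and the use of harmonic measure are also taken from \cite{Kovalev}. The derivative bounds used there suffice for Lipschitz maps, but a general modulus requires an estimate for pairs of distant points. This is Lemma \ref{le:twopoint}, the main new estimate. We then show that the extension of piecewise affine data is a limit of piecewise affine maps in the Lipschitz norm.

\item[\it Step 3: Assembly.] A winding number argument shows that the images of different triangles do not overlap. Lemma \ref{le:glue} then gives the global moduli.

\item[\it Step 4: H\"older norms.] Uniform convergence and a common modulus imply convergence in H\"older norms.
\end{description}

\section{Approximation on the skeleton}\label{se:skeleton}

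In this section $\Om$ and $h$ are as in Theorem \ref{th:main}. We shall use the following consequence of $h$ being a homeomorphism: a compact subset of $\Om$ and a disjoint relatively closed subset have images at positive distance.

\begin{theorem}\label{th:skeleton}
Let $X$ be the skeleton of a $\theta$-regular triangulation of $\Om$, and let $\delta:X\to(0,\infty)$ be continuous. There is an injective map $g:X\to\R^2$, piecewise affine on each edge, such that $|g-h|\le\delta$ and $g\preceq_Ch$, where $C$ depends only on $\theta$. Moreover, $g=h$ on every edge on which $h$ is piecewise affine.
\end{theorem}
\begin{proof}
\emph{The vertices.} For a vertex $v$, let $X_v$ be the union of the edges not containing $v$. Choose $0<\rho_v<\frac12\dist(h(v),h(X_v))$ and let $B_v:=\bar B(h(v),\rho_v)$. These discs are pairwise disjoint.

For each edge $e\ni v$, let $x_{v,e}$ be the point of $e\cap h^{-1}(B_v)$ farthest from $v$. We call $[v,x_{v,e}]$ a \emph{leg} at $v$. The legs shrink to $v$ as $\rho_v\to0$. We may therefore assume that each leg at $v$ is shorter than $\frac13\dist(v,X_v)$, that the oscillation of $h$ on it is less than half the minimum of $\delta$ there, and that $h$ is affine on it if $h|_e$ is piecewise affine.

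Let $Y$ be the closure in $X$ of the complement of the legs. Let $g_1$ equal $h$ on $Y$ and at the vertices, and be affine on each leg. Then $|g_1-h|\le\delta/2$. The legs at $v$ are mapped onto distinct radii of $B_v$, and $h(Y)$ misses the interior of every $B_v$. Hence $g_1$ is injective.

To estimate $\omega_{g_1}$, apply Lemma \ref{le:glue} with the legs as the sets $Z_j$, and with $X_0$ consisting of $Y$ and the vertices. Let $x\in[v,x_{v,e}]$ and let $y\in X$ lie outside this leg.
\begin{itemize}
\item If $y\in e$, then $|x-x_{v,e}|\le|x-y|$.
\item If $y$ lies on another edge at $v$, then $|x-v|\sin\theta\le|x-y|$.
\item If $y\in X_v$, then $|x-v|\le|x-y|$.
\end{itemize}
Thus \eqref{eq:glue} holds with $\kappa=1/\sin\theta$, and $\omega_{g_1}\le C\omega_h$.

For the inverse, write $\tw:=\omega_{h^{-1}}$, and let $Z_v\subset B_v$ be the union of the images of the legs at $v$. The map $g_1^{-1}$ has modulus $\tw$ on each of these radii. Take points on two different radii,
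\[
 p=h(v)+\lambda(h(x_{v,e})-h(v)),\qquad q=h(v)+\lambda'(h(x_{v,e'})-h(v)),\qquad \lambda\le\lambda',
\]
and let $q':=h(v)+\lambda(h(x_{v,e'})-h(v))$. Then $|q-q'|=(\lambda'-\lambda)\rho_v\le|p-q|$, so $|p-q'|\le2|p-q|$. Moreover,
\[
 |g_1^{-1}(p)-g_1^{-1}(q')|=\lambda|x_{v,e}-x_{v,e'}|\le\lambda\,\tw(|h(x_{v,e})-h(x_{v,e'})|)\le\tw(|p-q'|).
\]
So $g_1^{-1}$ has modulus $3\tw$ on $Z_v$, however small the angles between the radii are. No point of $g_1(X)\setminus Z_v$ is interior to $B_v$, so the sets $Z_v$ and $X_0=h(Y)$ satisfy \eqref{eq:glue} with $\kappa=1$. We conclude that $g_1\preceq_Ch$.

\emph{The edges.} On edges where $h$ is piecewise affine we put $g:=g_1=h$. Let $e=[v,w]$ be any other edge, ordered from $v$ to $w$. The compact set $h(Y\cap e)$ is at positive distance from $g_1(X\setminus\mathring e)$. Indeed, the latter is covered by $h(X\setminus\mathring e)$, by finitely many radii of $B_v$ and $B_w$ that belong to other edges, and by the discs $B_{v'}$ with $v'\notin e$, which satisfy $\dist(B_{v'},h(e))\ge\frac12\dist(h(v'),h(e))$. Choose $r=r_e>0$ so small that
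\begin{equation}\label{eq:r}
 4r\le\dist\big(h(Y\cap e),\,g_1(X\setminus\mathring e)\big),
\end{equation}
and so that every segment $I\subset e$ whose endpoints have $g_1$-images at distance at most $r$ satisfies
\begin{equation}\label{eq:I}
 2|I|\le\dist(Y\cap e,X\setminus\mathring e),\qquad 2\diam g_1(I)\le\min_e\delta .
\end{equation}
This is possible because $g_1|_e$ is a homeomorphism.

Put $x_0:=v$, and write $p_i:=g_1(x_i)$. As long as $|p_i-h(w)|>r$, let $x_{i+1}$ be the last point of $e$ whose $g_1$-image is at distance $r$ from $p_i$. Then $x_{i+1}>x_i$ and
\begin{equation}\label{eq:nodes}
 |p_{i+1}-p_i|=r,\qquad |p_j-p_i|>r\quad\text{for }j\ge i+2 .
\end{equation}
The process therefore stops, at some $x_n$ with $|p_n-h(w)|\le r$. By \eqref{eq:r}, $r<\rho_w$, so $x_n$ lies in the leg at $w$. Let $g$ be the affine interpolant of $g_1$ on each $[x_i,x_{i+1}]$, and let $g:=g_1$ on $[x_n,w]$. By \eqref{eq:I}, $|g-g_1|\le\delta/2$.

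Call $[x_i,x_{i+1}]$ \emph{active} if it has an endpoint in $Y$. By \eqref{eq:I}, all these segments are shorter than $Y\cap e$, so the non-active ones lie in legs. Hence $g=g_1$ on the set $X_0$ obtained from $X$ by removing $\mathring I$ for all active segments $I$ of all edges.

By \eqref{eq:I}, the active segments satisfy \eqref{eq:glue} with $\kappa=1$, so $\omega_g\le5\omega_{g_1}$. We claim that each active segment $I=[x_i,x_{i+1}]\subset e$ also satisfies
\begin{equation}\label{eq:sep}
 \dist(g(x),\{p_i,p_{i+1}\})\le2|g(x)-g(y)|,\qquad x\in I,\quad y\in X\setminus I .
\end{equation}
Suppose first that $y\in[x_j,x_{j+1}]\subset e$. If $|i-j|=1$, then \eqref{eq:nodes} shows that the two image segments form an angle of at least $\pi/3$, which gives \eqref{eq:sep}. If $|i-j|\ge2$, the image segments are disjoint, since otherwise $|p_i-p_j|+|p_{i+1}-p_{j+1}|\le2r$. Their distance is then attained at an endpoint of one of them, and by \eqref{eq:nodes} it is at least $\sqrt3\,r/2$. Again \eqref{eq:sep} follows.

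In the remaining cases we use that $g(I)$ lies within $r$ of $h(Y\cap e)$. If $y\in[x_n,w]$ or $y\in X_0\setminus e$, then \eqref{eq:r} gives $|g(x)-g(y)|\ge2r$. If $y$ lies in an active segment of another edge $e'$, then \eqref{eq:r} for $e$ and for $e'$ gives
\[
 |g(x)-g(y)|\ge4\max\{r_e,r_{e'}\}-r_e-r_{e'}\ge2r .
\]
This proves \eqref{eq:sep}.

Since $g$ is injective on $X_0$ and on each active segment, \eqref{eq:sep} shows that it is injective on $X$. Lemma \ref{le:glue}, applied to $g(X_0)$ and the sets $g(I)$, gives $\omega_{g^{-1}}\le9\omega_{g_1^{-1}}$.
\end{proof}

\section{Extension to a triangle}\label{se:extension}

This section is devoted to the following quantitative form of the Schoenflies theorem.

\begin{theorem}\label{th:extension}
Let $\sigma$ be a triangle whose angles are at least $\theta$. Let $\varphi:\p\sigma\to\R^2$ be a homeomorphism, and let $D$ be the bounded component of $\R^2\setminus\varphi(\p\sigma)$. Then $\varphi$ extends to a homeomorphism $F$ of $\sigma$ onto $\overline D$ with $F\preceq_C\varphi$, where $C$ depends only on $\theta$. If $\varphi$ is piecewise affine, then $F$ can be chosen piecewise affine.
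\end{theorem}

An affine change of variables $A$ in the domain costs only the factor $\|A\|\|A^{-1}\|\le C(\theta)$ in the conclusion. We may thus assume that $\sigma$ is the equilateral triangle $T$ of perimeter $1$ centred at $0$, and that $\varphi$ preserves orientation. In the rest of the section $C$ and $c$ are positive absolute constants, $\asymp$ denotes comparability with such constants, and
\[
 \omega:=\omega_\varphi,\qquad \tw:=\omega_{\varphi^{-1}}.
\]
The facts on conformal maps that we use (the theorems of Carath\'eodory and Koebe, and the reflection principle) can be found in \cite{Pommerenke}.

\subsection{Construction}

Let $\tau:\R\to\p T$ be the anticlockwise arclength parametrization that sends $\frac13\Z$ to the vertices. Let $\Phi:\overline\D\to\overline D$ be the homeomorphism, conformal in the unit disc $\D$, such that $\Phi(e^{2\pi ij/3})=\varphi(\tau(j/3))$ for $j=0,1,2$. Put
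\[
 P(z):=\Phi(e^{2\pi iz}),\qquad S:=\{z=x+iy:\ 0\le y\le1\}.
\]
There is an increasing homeomorphism $\psi$ of $\R$ that fixes $\frac13\Z$ pointwise and satisfies $\psi(x+1)=\psi(x)+1$ and $P(x)=\varphi(\tau(\psi(x)))$. For every compact interval $J$ we have
\begin{equation}\label{eq:diamP}
 \diam P(J)\le\omega(|\psi(J)|).
\end{equation}
For $z=x+iy\in S$, define
\begin{equation}\label{eq:BA}
 a(z):=\int_0^1\psi(x-ty)\,dt,\qquad b(z):=\int_0^1\psi(x+ty)\,dt,\qquad \Psi:=\frac{a+b}2+i(b-a).
\end{equation}
Then $\Psi(z+1)=\Psi(z)+1$ and $\Psi(x)=\psi(x)$. Also $\Psi(x+i)=x+m+i$, where $m:=\int_0^1\psi-\frac12$. Since $b-a$ increases with $y$, we have $\Psi(S)\subset S$.

Let $z=x+iy$ and $z'=x'+iy'$ be distinct, with $y\ge y'$. If $x\ge x'$ then $b(z)>b(z')$, and if $x\le x'$ then $a(z)<a(z')$. So $\Psi$ is injective. It induces a continuous injection of the cylinder $S/\Z$ into itself that maps each boundary circle onto itself. Hence $\Psi$ is a homeomorphism of $S$ onto $S$.

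For $y>0$, the functions $a$ and $b$ are $C^1$, with
\begin{equation}\label{eq:der}
\begin{aligned}
 y\,a_x&=\psi(x)-\psi(x-y),&\qquad y\,a_y&=\psi(x-y)-a,\\
 y\,b_x&=\psi(x+y)-\psi(x),& y\,b_y&=\psi(x+y)-b .
\end{aligned}
\end{equation}
In particular $a_x,b_x,b_y>0>a_y$, so $D\Psi$ is invertible.

Let $T_0:=\frac12T$, and let $T_1$ be the closure of $T\setminus T_0$. Fix a $1$-periodic piecewise affine map $\Theta:S\to T_1$ that induces a homeomorphism of $S/\Z$ onto $T_1$ and satisfies $\Theta(x)=\tau(x)$ and $\Theta(x+i)=\frac12\tau(x)$. For example, send each rectangle $[\frac j3,\frac{j+1}3]\times[0,1]$ onto a trapezoid, affinely on each side of a diagonal. Let $R$ be the bi-Lipschitz map of $T_0$ onto $\bar B(0,e^{-2\pi})$ given by
\[
 R\big(\tfrac\lambda2\tau(x)\big):=\lambda e^{-2\pi}e^{2\pi i(x-m)},\qquad 0\le\lambda\le1 .
\]
Finally, define $F$ by
\[
 F\circ\Theta=P\circ\Psi^{-1}\quad\text{on }S,\qquad F=\Phi\circ R\quad\text{on }T_0 .
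\]
The two formulas agree on $\p T_0$. They define a homeomorphism of $T$ onto $\overline D$ that extends $\varphi$.

\subsection{Estimates}

Write $\varrho(p):=\dist(p,\p D)$ and $d(z):=\varrho(P(z))$. By Koebe's distortion theorem,
\begin{align}
 |P'(\zeta)|&\asymp d(z)/y &&\text{if }\ 0<y\le1\ \text{ and }\ |\zeta-z|\le y/4,\label{eq:koebe}\\
 |\Phi'(\zeta)|&\asymp\varrho(\Phi(\zeta))\asymp d(i) &&\text{if }\ |\zeta|\le e^{-2\pi}.\label{eq:koebe0}
\end{align}
For $0<y\le1$, call a compact interval $I$ \emph{admissible} for $z=x+iy$ if $I\subset[x-12y,x+12y]$ and $|I|\ge y/8$. The first lemma is a standard harmonic measure estimate (compare \cite[Section 3]{Kovalev}); we include a short proof.

\begin{lemma}\label{le:harmonic}
If $I$ is admissible for $z$, then
\[
 \dist(P(z),P(I))\le Cd(z)\qquad\text{and}\qquad d(z)\le C\diam P(I).
\]
\end{lemma}
\begin{proof}
The harmonic measure of $\{e^{2\pi it}:t\in I\}$ at $e^{2\pi iz}$ in $\D$ is at least that of $I$ at $z$ in the upper half-plane, hence at least $c$. Compose $\Phi$ with a M\"obius map and a similarity. We are reduced to a conformal map $\Lambda$, continuous and injective on $\overline\D$, with $\Lambda(0)=0$ and $\min_{\p\D}|\Lambda|=1$, and to a closed arc $E\subset\p\D$ of normalized length at least $c$.

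The mean of $\log|\Lambda|\ge0$ over $\p\D$ equals $\log|\Lambda'(0)|$, which is at most $\log4$ by Koebe's theorem. So $\min_E|\Lambda|\le4^{1/c}$, which is the first inequality.

Now let $q\in\Lambda(E)$. Since $|q|\ge1$ and $|\Lambda|\ge1$ on $\p\D$, the function $\log(2|q||\Lambda|/|\Lambda-q|)$ is non-negative there. Its mean is at most $\log8$, because $\log|\Lambda-q|$ is subharmonic. On $E$ it is at least $\log(2/\diam\Lambda(E))$. Hence $\diam\Lambda(E)\ge2\cdot8^{-1/c}$.
\end{proof}

\begin{lemma}\label{le:twopoint}
For all $z,z'\in S$ we have $|P(z)-P(z')|\le C\omega(|\Psi(z)-\Psi(z')|)$.
\end{lemma}
\begin{proof}
By continuity and symmetry, we may assume that $z\neq z'$ and $y\ge y'>0$. We also assume $x\ge x'$; the case $x\le x'$ is its mirror image, with $a$ in place of $b$. Put
\[
 \ell:=(x-x')+(y-y'),\qquad J_t:=[x'+ty',\,x+ty],\qquad s:=b(z)-b(z')=\int_0^1|\psi(J_t)|\,dt .
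\]
Since $s\le2|\Psi(z)-\Psi(z')|$, it suffices to bound $|P(z)-P(z')|$ by $C\omega(2s)$.

Suppose that $\ell\ge y/4$. Choose $t\in[\frac12,1]$ with $|\psi(J_t)|\le2s$. Then $|J_t|\ge\ell/2\ge y/8\ge y'/8$. So $J_t$ contains the intervals
\[
 [x+ty-\tfrac y8,\ x+ty]\qquad\text{and}\qquad[x'+ty',\ x'+ty'+\tfrac{y'}8],
\]
which are admissible for $z$ and $z'$, respectively. By Lemma \ref{le:harmonic}, both $P(z)$ and $P(z')$ are within $C\diam P(J_t)$ of $P(J_t)$. By \eqref{eq:diamP},
\[
 |P(z)-P(z')|\le C\diam P(J_t)\le C\omega(2s).
\]

Suppose now that $\ell<y/4$, and let $I:=[x+\frac y2,x+\frac{3y}4]$, which is admissible for $z$. A point $\xi\in I$ belongs to $J_t$ exactly when $t_0\le t\le t_1$, where
\[
 t_0:=\frac{\xi-x}y\ge\frac12,\qquad t_1:=\frac{\xi-x'}{y'}.
\]
Here $t_1\le1$, because $x'+y'=x+y-\ell>\xi$. Moreover,
\[
 t_1-t_0=\frac{x-x'+t_0(y-y')}{y'}\ge\frac\ell{2y}.
\]
Fubini's theorem, for the measure $d\psi$, gives $s\ge\frac\ell{2y}|\psi(I)|$. Using \eqref{eq:koebe}, Lemma \ref{le:harmonic} and \eqref{eq:diamP}, we obtain
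\[
 |P(z)-P(z')|\le C\frac\ell y\,d(z)\le C\frac\ell y\,\omega(|\psi(I)|)\le C\omega\Big(\frac\ell y|\psi(I)|\Big)\le C\omega(2s).\qedhere
\]
\end{proof}

Since $\Theta$ induces a bi-Lipschitz map of $S/\Z$ onto $T_1$, Lemma \ref{le:twopoint} shows that $F$ has modulus $C\omega$ on $T_1$. By \eqref{eq:koebe0}, the Lipschitz constant of $F$ on $T_0$ is at most $Cd(i)\le C\diam D\le C\omega(1)$. As $\omega(1)t\le\omega(t)$ for $t\le1$, the map $F$ has modulus $C\omega$ on $T_0$ as well. Lemma \ref{le:glue} gives $\omega_F\le C\omega$.

We turn to the inverse $G:=F^{-1}$.

\begin{lemma}\label{le:osc}
For $0<y\le1$ we have $\psi(x+y)-\psi(x-y)\le C\tw(d(z))$.
\end{lemma}
\begin{proof}
Let $y\le1/12$. By Lemma \ref{le:harmonic}, there are $t_-\in[x-2y,x-y]$ and $t_+\in[x+y,x+2y]$ with $|P(t_\pm)-P(z)|\le Cd(z)$. Since $t_+-t_-\le1/3$ and $\psi$ fixes $\frac13\Z$, we have $\psi(t_+)-\psi(t_-)\le2/3$. An arc of $\p T$ of length at most $2/3$ is comparable to its chord, so
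\[
 \psi(t_+)-\psi(t_-)\le C|\tau(\psi(t_+))-\tau(\psi(t_-))|\le C\tw(d(z)).
\]

Let $y\ge1/12$. Three consecutive intervals $[\frac j3,\frac{j+1}3]$ are admissible for $z$. So each side of $T$ contains a point whose image under $\varphi$ is within $Cd(z)$ of $P(z)$. Three such points form a set of diameter at least $c$, and therefore $\tw(d(z))\ge c$. This suffices, because $\psi(x+y)-\psi(x-y)\le2$.
\end{proof}

\begin{lemma}\label{le:inverse}
The map $G$ has modulus $C\tw$ on $\overline D$.
\end{lemma}
\begin{proof}
The map $G$ is locally Lipschitz in $D$. We claim that
\begin{equation}\label{eq:DG}
 |DG(p)|\le C\,\tw(\varrho(p))/\varrho(p)\qquad\text{for a.e. }p\in D,
\end{equation}
and that for each $p\in D$ there is $p^*\in\p D$ with
\begin{equation}\label{eq:star}
 |p-p^*|\le C\varrho(p),\qquad|G(p)-G(p^*)|\le C\tw(\varrho(p)).
\end{equation}

Let $p=P(z)$ with $z\in S$, and recall that $G\circ P=\Theta\circ\Psi$. By \eqref{eq:der} and Lemma \ref{le:osc}, $|D\Psi(z)|\le C\tw(d(z))/y$. Together with \eqref{eq:koebe}, this gives \eqref{eq:DG}. By Lemma \ref{le:harmonic}, there is $t\in[x-y,x+y]$ such that $p^*:=P(t)$ is within $Cd(z)$ of $p$. The numbers $a(z)$, $b(z)$ and $\psi(t)$ all lie in $[\psi(x-y),\psi(x+y)]$. Hence $|\Psi(z)-\Psi(t)|\le C\tw(d(z))$, and \eqref{eq:star} follows.

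For $p\in F(T_0)$, both claims follow from \eqref{eq:koebe0} and from $\tw(d(i))\ge c$, which is Lemma \ref{le:osc} for $z=i$. Here $p^*$ is a nearest point of $\p D$.

Now let $p\ne q\in D$ and $r:=|p-q|$. If $r\le\varrho(p)/2$, then \eqref{eq:DG} gives
\[
 |G(p)-G(q)|\le Cr\,\tw(\varrho(p))/\varrho(p)\le C\tw(r).
\]
Otherwise $\varrho(p),\varrho(q)\le3r$, so $|p^*-q^*|\le Cr$. Since $G=\varphi^{-1}$ on $\p D$, \eqref{eq:star} gives $|G(p)-G(q)|\le C\tw(r)$ again. The estimate extends to $\overline D$ by continuity.
\end{proof}

We have proved that $F\preceq_C\varphi$.

\subsection{Piecewise affine boundary values}

Assume now that $\varphi$ is piecewise affine. Then $\varphi$ is bi-Lipschitz, and hence so is $F$. It suffices to find piecewise affine maps $f:T\to\R^2$ with $f=\varphi$ on $\p T$ and $|f-F|_1$ arbitrarily small. Indeed, for $|f-F|_1$ small enough,
\[
 \tfrac12|F(\xi)-F(\xi')|\le|f(\xi)-f(\xi')|\le2|F(\xi)-F(\xi')|,\qquad \xi,\xi'\in T,
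\]
so $f$ is a homeomorphism onto $\overline D$ and $f\preceq_2F$.

Call a continuous map $u$ on a triangle $\Delta$ \emph{conical} if it is $C^1$ on $\Delta$ minus its vertices and has the following property. For each vertex $v$ there is a map $H_v$ on the cone generated by $\Delta-v$, positively homogeneous of degree $1$ and $C^1$ away from $0$, such that
\[
 Du(\xi)-DH_v(\xi-v)\to0\qquad\text{as }\xi\to v .
\]

\begin{lemma}\label{le:conical}
There is a triangulation $L$ of $T$ such that $F$ is conical on each triangle of $L$ and affine on each edge of $L$ contained in $\p T$.
\end{lemma}
\begin{proof}
On $T_0$ we have $F=\Phi\circ R$. The map $R$ is homogeneous of degree $1$ and, away from $0$, it is $C^1$ on each of the three closed sectors of $T_0$. So at the origin we can take $H_v=\Phi'(0)R$.

Since $\Theta$ is piecewise affine, it remains to study $H:=P\circ\Psi^{-1}$ on $S$. Let $\Sigma$ be the discrete set of those $x\in\R$ for which $\varphi\circ\tau$ is not affine near $\psi(x)$. If $x\in\R\setminus\Sigma$, then $P$ extends conformally across $x$ by reflection. So $\psi$ is smooth near $x$ with $\psi'(x)>0$, and by \eqref{eq:BA}, $\Psi$ is $C^1$ near $x$ with $D\Psi(x)=\psi'(x)\,\mathrm{Id}$. Thus $H$ is $C^1$ on $S\setminus\psi(\Sigma)$.

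Consider a point of $\Sigma$. After translations, we may assume that it is $0$ and that $\psi(0)=0$ and $P(0)=0$. Let $\gamma\pi$ be the interior angle of $D$ at $0$. Reflection, applied to $P^{1/\gamma}$, gives $P(z)=z^\gamma k(z)$ near $0$, with $k$ holomorphic and $k(0)\ne0$. Since $\varphi\circ\tau$ has constant speed on each side of $0$, there are $c_\pm>0$ such that
\[
 \psi(x)=\pm c_\pm|x|^\gamma|k(x)|\qquad\text{for small }\pm x>0 .
\]
Let $P_0$ and $\psi_0$ be given by the same formulas with $k$ replaced by the constant $k(0)$. Let $\Psi_0$ be defined from $\psi_0$ by \eqref{eq:BA} on the closed upper half-plane $\overline{\mathbb H}$. The arguments used for $\Psi$ show that $\Psi_0$ is injective, and that it is $C^1$ with invertible derivative away from $0$. Being homogeneous of degree $\gamma$, it is a homeomorphism of $\overline{\mathbb H}$ onto itself. So $H_0:=P_0\circ\Psi_0^{-1}$ is homogeneous of degree $1$ and $C^1$ away from $0$.

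As $\lambda\to0^+$, we have $\lambda^{-\gamma}\psi(\lambda\,\cdot)\to\psi_0$ locally uniformly on $\R$, and in $C^1$ locally on $\R\setminus\{0\}$. Use \eqref{eq:der} where $y\ge|x|/2$, and differentiate under the integrals in \eqref{eq:BA} where $y\le|x|/2$. This shows that $\lambda^{-\gamma}\Psi(\lambda\,\cdot)\to\Psi_0$ in $C^1$ locally on $\overline{\mathbb H}\setminus\{0\}$. Likewise $\lambda^{-\gamma}P(\lambda\,\cdot)\to P_0$. By the chain rule, as $z\to0$,
\[
 DH(\Psi(z))-DH_0(\Psi_0(z))\to0,\qquad|\Psi(z)-\Psi_0(z)|=o(|\Psi_0(z)|).
\]
Since $DH_0$ is continuous away from $0$ and homogeneous of degree $0$, it follows that $DH(w)-DH_0(w)\to0$ as $w\to0$.

It now suffices to choose $L$ compatible with the sectors of $T_0$ and the affine pieces of $\Theta$, and having the points of $\tau(\psi(\Sigma))$ among its vertices.
\end{proof}

\begin{lemma}\label{le:closure}
Let $u$ be conical on $\Delta$ and let $\eta>0$. There is a piecewise affine map $u'$ on $\Delta$ that agrees with $u$ at the vertices and satisfies $|u'-u|_1\le\eta$.
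\end{lemma}
\begin{proof}
The map $u-\sum_vH_v(\cdot-v)$ is $C^1$ on all of $\Delta$. So it is the limit, in the Lipschitz seminorm, of its interpolants on the iterated midpoint subdivisions of $\Delta$.

To approximate $H_v$, divide its cone into thin sectors. On a sector bounded by unit vectors $e,e'$, take the linear map $A$ that agrees with $H_v$ at $e$ and $e'$. Then $Ae=DH_v(e)e$ by homogeneity, and $A(e'-e)=DH_v(e)(e'-e)+o(|e'-e|)$ uniformly. The vectors $e$ and $e'-e$ are nearly orthogonal, so $A$ is uniformly close to $DH_v$ on the sector.

Adding these approximations gives a piecewise affine map close to $u$ in the Lipschitz seminorm. An affine correction with small gradient adjusts the values at the vertices.
\end{proof}

We can now finish the proof of Theorem \ref{th:extension}. For each triangle $\Delta\in L$, let $f_\Delta$ be given by Lemma \ref{le:closure} applied to $F|_\Delta$. Define $f$ on the skeleton of $L$ as $\varphi$ on the boundary edges, and on each interior edge as the restriction of one of the two adjacent maps $f_\Delta$.

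On $\p\Delta$, the map $f-f_\Delta$ is piecewise affine, vanishes at the vertices, and is $2\eta$-Lipschitz on each side. Extend it to $\Delta$ with value $0$ at the barycentre, affinely along the segments from the barycentre, and add the result to $f_\Delta$. This defines a piecewise affine map $f$ on $T$ with $f=\varphi$ on $\p T$ and $|f-F|_1\le C_L\eta$, where $C_L$ depends only on $L$. Since $\eta$ is arbitrary, Theorem \ref{th:extension} is proved.

\section{Construction of the homeomorphism}\label{se:construction}

In this section we prove Theorem \ref{th:main}. If $\Om$ is open, then so is $h(\Om)$ by invariance of domain, and we may assume that
\begin{equation}\label{eq:proper}
 \e(x)\le\tfrac12\min\{1,\dist(h(x),\R^2\setminus h(\Om))\},\qquad x\in\Om.
\end{equation}

We first choose a $\theta$-regular triangulation $K$ of $\Om$ such that
\begin{equation}\label{eq:fine}
 \diam h(\sigma)\le\tfrac12\min_\sigma\e,\qquad\sigma\in K .
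\end{equation}
If $\Om$ is a closed polygon, take an iterated midpoint subdivision of a fixed triangulation. Subdivision creates no new edge directions, so $\theta$ depends only on $\Om$. If $\Om$ is open, take a sufficiently fine Whitney decomposition into dyadic squares in which the sides of touching squares differ by a factor of at most $2$. Join the centre of each square to all the corners of squares that lie on its boundary. Then $\theta=\pi/4$.

Let $X$ be the skeleton of $K$, and let $m_e$ denote the midpoint of the edge $e$. If $\sigma\in K$ and $e\not\subset\sigma$, then $h(m_e)\notin h(\sigma)$. By local finiteness, there is a continuous $\delta:X\to(0,\infty)$ such that, for each $\sigma\in K$ and $x\in\p\sigma$,
\begin{equation}\label{eq:delta}
 \delta(x)\le\tfrac12\min_\sigma\e,\qquad \delta(x)+\delta(m_e)<|h(x)-h(m_e)|\quad\text{for all edges }e\not\subset\sigma .
\end{equation}
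Let $g$ be given by Theorem \ref{th:skeleton}. For $\sigma\in K$, let $D_\sigma$ be the Jordan domain bounded by $g(\p\sigma)$. Let $f|_\sigma:\sigma\to\overline{D_\sigma}$ be the piecewise affine extension of $g|_{\p\sigma}$ given by Theorem \ref{th:extension}. The resulting map $f:\Om\to\R^2$ is continuous and piecewise affine. Since $f(\sigma)$ lies in the convex hull of $g(\p\sigma)$, \eqref{eq:fine} and \eqref{eq:delta} give $|f-h|\le\e$.

To see that $f$ is injective, fix $\sigma$ and an edge $e\not\subset\sigma$. The loop $h|_{\p\sigma}$ is contractible in $h(\sigma)$, so it has winding number zero about $h(m_e)$. By \eqref{eq:delta} and a linear homotopy, $g|_{\p\sigma}$ has winding number zero about $g(m_e)$. Thus $g(m_e)\notin D_\sigma$. The connected set $g(\mathring e)$ misses $\p D_\sigma$, so $g(e)$ misses $D_\sigma$. Therefore $D_\sigma\cap g(X)=\varnothing$.

In particular, each of the domains $D_\sigma$ misses the boundaries of all the others. Two of them that met would coincide, which is impossible because their boundaries differ. Hence $f$ is injective. It is a homeomorphism by compactness or by invariance of domain.

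Now apply Lemma \ref{le:glue} twice, with $\kappa=1$: to $f$, with $X_0=X$ and the triangles $\sigma$, and to $f^{-1}$, with $X_0=g(X)$ and the sets $\overline{D_\sigma}$. By Theorems \ref{th:skeleton} and \ref{th:extension}, we obtain $f\preceq_Ch$ with $C$ depending only on $\theta$.

If $\Om$ is a closed polygon and $h|_{\p\Om}$ is piecewise affine, then $f=g=h$ on $\p\Om$. If $\Om$ is open, then \eqref{eq:proper} shows that $f\circ h^{-1}$ maps each component of $h(\Om)$ properly into itself. Its image is open and closed in that component, so $f(\Om)=h(\Om)$. This completes the proof of Theorem \ref{th:main}.

\section{Approximation in the H\"older norm}\label{se:holder}

Let $\Om$ be a closed polygon, and let $f$ be given by Theorem \ref{th:main} with a constant $\e>0$. We have $|u|_\alpha=\sup_{t>0}t^{-\alpha}\omega_u(t)$ for every map $u$ and every $0<\alpha\le1$. So $|f|_\alpha\le C|h|_\alpha$ and $|f^{-1}|_{\ta}\le C|h^{-1}|_{\ta}$. Moreover,
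\begin{equation}\label{eq:interp}
 |f-h|_\beta\le\sup_{t>0}\,t^{-\beta}\min\{2\e,(C+1)\omega_h(t)\}.
\end{equation}
If $h\in C^\alpha$ and $\beta<\alpha$, this yields
\[
 |f-h|_\beta\le\big((C+1)|h|_\alpha\big)^{\beta/\alpha}(2\e)^{1-\beta/\alpha}.
\]
For $q=f(x)\in h(\Om)$ we have
\[
 |f^{-1}(q)-h^{-1}(q)|=|h^{-1}(h(x))-h^{-1}(f(x))|\le\tilde\e:=|h^{-1}|_{\ta}\,\e^{\ta}.
\]
The same computation then gives, on $f(\Om)\cap h(\Om)$ and for $\tilde\beta<\ta$,
\[
 |f^{-1}-h^{-1}|_{\tilde\beta}\le\big((C+1)|h^{-1}|_{\ta}\big)^{\tilde\beta/\ta}(2\tilde\e)^{1-\tilde\beta/\ta}.
\]
Taking $\e=1/k$ proves Theorem \ref{th:holder}. The argument applies equally to open sets, where $f^{-1}$ and $h^{-1}$ have the same domain.

It remains to consider the endpoint. Following \cite{BMC}, let $B(\alpha,\ta)$ be the set of $\beta\in(0,1]$ such that, on every closed polygon, every homeomorphism $h\in C^\alpha$ with $h^{-1}\in C^{\ta}$ is a limit of piecewise affine homeomorphisms in $\|\cdot\|_\beta$.

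\begin{theorem}\label{th:endpoint}
\begin{enumerate}
\item Let $\Om$ be a closed polygon and $0<\alpha<1$. A homeomorphism $h:\Om\to\R^2$ is a limit of piecewise affine homeomorphisms in $\|\cdot\|_\alpha$ if and only if
\begin{equation}\label{eq:little}
 \lim_{r\to0}\ \sup_{0<|x-y|\le r}\frac{|h(x)-h(y)|}{|x-y|^\alpha}=0 .
\end{equation}
\item $B(\alpha,\ta)=(0,\alpha)$ for all $\alpha,\ta\in(0,1]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition \eqref{eq:little} holds for Lipschitz maps and passes to limits in $\|\cdot\|_\alpha$, so it is necessary. Conversely, let $\eta(r)$ be the supremum in \eqref{eq:little}. Separating the pairs with $|x-y|\le r$ from the others in the definition of $\omega_h$, we get
\[
 t^{-\alpha}\omega_h(t)\le\max\{\eta(r),\,2\|h\|_\infty t^{1-\alpha}/r\}.
\]
So \eqref{eq:little} implies $\omega_h(t)=o(t^\alpha)$ as $t\to0$. The right-hand side of \eqref{eq:interp} with $\beta=\alpha$ then tends to $0$ with $\e$. This proves part 1.

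Theorem \ref{th:holder} gives $(0,\alpha)\subset B(\alpha,\ta)$. Since convergence in $\|\cdot\|_\beta$ for $\beta\ge\alpha$ implies convergence in $\|\cdot\|_\alpha$, we only have to exclude $\beta=\alpha$. Let $\Om=[-1,1]^2$.

For $\alpha<1$ we use the example of \cite{BMC}, namely $h(x,y)=(|x|^\alpha\operatorname{sgn}x,\,y)$. It is in $C^\alpha$, has a Lipschitz inverse, and violates \eqref{eq:little}.

For $\alpha=1$, let $E\subset\R$ be a measurable set such that both $E$ and its complement meet every interval in positive measure. The map
\[
 h(x,y):=\Big(x+\int_0^x\chi_E,\ y\Big)
\]
is bi-Lipschitz. On every triangle, the $x$-derivative of its first component takes each of the values $1$ and $2$ on a set of positive measure. Hence $|f-h|_1\ge1/2$ for every piecewise affine $f$.
\end{proof}

We close with three limitations. Unlike \cite{BMC}, our proof gives no bound on the number or shape of the final triangles. We do not know whether the constant $C$ in Theorem \ref{th:main} can be taken arbitrarily close to $1$. Finally, Section \ref{se:extension} depends on conformal mapping, and we do not know whether Theorem \ref{th:holder} holds in dimension $3$.

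\end{document}
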